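# Optimal Last-Iterate Learning in Zero-Sum Games via Best Response Oracles

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast self-play can converge in two-player zero-sum games when each player sees only its own loss vectors and accesses its strategy set only through a best-response (linear minimization) oracle. For arbitrary compact convex strategy sets in $\mathbb R^n$, we give deterministic uncoupled dynamics that make one oracle call per round and whose play in round $t$ has Nash gap $O(t^{-1/2}e^{-ct/n})$, where $c>0$ is an absolute constant. The last iterate thus converges linearly, with no dependence on a condition number or a facial distance. Up to the absolute constants, this rate is optimal for all $t$ and all $n\ge2$, even for centralized randomized algorithms on polytopes.

A second version of the dynamics reaches an $\varepsilon$-equilibrium in $O(1/\varepsilon)$ rounds and keeps the optimal total of $\Theta(n\log(1+1/(n\varepsilon^2)))$ calls. It rests on an optimistic regret bound in which every oracle call contributes a negative term. That bound also applies to zero-sum polymatrix games.

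## 1 Introduction

In many large games, computing a best response is much easier than projecting onto the strategy set. This motivates learning algorithms that use the strategy set only through a *linear minimization oracle* (LMO). Such algorithms spend two resources: rounds of play and oracle calls.

Chakrabarti, Farina and Kroer [1] studied this model for polytopes. Their algorithm, AFW-ROMD, approximates each step of an optimistic method by away-step Frank–Wolfe. Their main theorem gives three guarantees for two-player zero-sum games, stated here for polytopes of unit diameter and facial distance $\delta$.

- The average iterate is an $\varepsilon$-equilibrium after $O(1/\varepsilon)$ rounds and $O(\delta^{-2}\varepsilon^{-1}\log(1/\varepsilon))$ calls.
- Some iterate among the first $O(1/\varepsilon^2)$ is an $\varepsilon$-equilibrium.
- The last iterate converges linearly, at a rate governed by a constant $\nu$ of the game.

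Both $\delta$ and $\nu$ can be arbitrarily small in fixed dimension. We show that neither is needed, that the strategy sets need not be polytopes, and that the strategies actually played can attain the optimal oracle complexity at every accuracy.

### 1.1 Contributions

The relevant quantity is
$$Q(\varepsilon)=n\log\Big(1+\frac1{n\varepsilon^2}\Big).$$
It is at most $\varepsilon^{-2}$ and at most $n\log(1+\varepsilon^{-2})$.

**Theorem 1 (Informal; full version in Theorems 4 and 5).** In two-player zero-sum games, uncoupled players making one LMO call per round can play an $\varepsilon$-equilibrium in every round after the first $O(Q(\varepsilon))$, for all $\varepsilon$ simultaneously. If several calls per round are allowed, then $O(\min\{1/\varepsilon,Q(\varepsilon)\})$ rounds and $O(Q(\varepsilon))$ calls suffice. Every algorithm needs $\Omega(Q(\varepsilon))$ calls.

**Theorem 2 (Informal; full version in Theorem 3).** In $m$-player zero-sum polymatrix games, uncoupled players can keep the gap of round $t$ at $O(m/t)$ while making $O(t+n\log(1+t^2/n))$ calls per player, on average, in the first $t$ rounds.

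| Algorithm | Iterate | Rounds | LMO calls |
|---|---|---|---|
| AFW-ROMD [1] | average | $1/\varepsilon$ | $\delta^{-2}\varepsilon^{-1}\log(1/\varepsilon)$ |
| AFW-ROMD [1] | best | $1/\varepsilon^2$ | $\delta^{-2}\varepsilon^{-2}\log(1/\varepsilon)$ |
| AFW-ROMD [1] | last | $\nu^{-2}\log(1/\varepsilon)$ | $\delta^{-2}\nu^{-2}\log^2(1/\varepsilon)$ |
| **Theorem 4(a)** | last | $Q(\varepsilon)$ | $Q(\varepsilon)$, one per round |
| **Theorem 4(b)** | last | $\min\{1/\varepsilon,Q(\varepsilon)\}$ | $Q(\varepsilon)$ |
| **Lower bound, Theorem 5** | any | any | $Q(\varepsilon)$ |

*Table 1: Cost of an $\varepsilon$-equilibrium in two-player zero-sum games, up to constant factors.*

The main new tool is a relaxed projection whose oracle calls are amortized over the whole run. It keeps only the running average of its outputs feasible. In exchange, every call lowers the regret bound by a fixed amount. Since the regrets in a zero-sum game have a nonnegative sum, a single inequality bounds both the gap and the number of calls.

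We count rounds and oracle calls in exact arithmetic. Between calls, the players solve explicit convex programs built from stored oracle answers. The dynamics are therefore heavier than AFW-ROMD, and they do not obey the constant-storage restriction of [2].

### 1.2 Related Work

**Last-iterate convergence.** Wei et al. [3] proved linear convergence of optimistic gradient descent with a game-dependent constant. Fasoulakis et al. [4] list as open whether a geometric rate can depend on the dimension alone. Theorem 4 gives such a rate, although not for a simple gradient-type rule. Cai et al. [5] showed that players can play running averages and recover the losses of the underlying iterates by linearity. We use their device. Applied directly to [1], it turns the first row of Table 1 into a last-iterate guarantee. Harks [6] proves last-iterate rates for plain Frank–Wolfe under a coercivity assumption that bilinear games generally violate.

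**Frank–Wolfe inner loops.** Approximating proximal steps by Frank–Wolfe gives $O(\varepsilon^{-2})$ calls for saddle-point problems [7, 8]. Theorem 3(a) combines this idea with [5].

**Cutting planes with linear oracles.** For centralized algorithms, logarithmic dependence on $1/\varepsilon$ is known from accuracy certificates [9, 10]. Halbey, Welzel and Pokutta [11] minimize a Lipschitz convex function with $O(n^2\log(1/\varepsilon))$ LMO calls when subgradients are available on an enclosing ball. With feasible queries only, they use $O(n^2\log(2n)\log(2n/\varepsilon))$ calls, reusing oracle answers across subproblems. Our Lemma 4 uses the variable splitting and primal recovery of [10, 11]. It adds a tight count and a form of query that an opponent can answer through play.

Lemma 1 adapts the inscribed ellipsoid method [12] to a regularized potential. For regularized log-determinant potentials in convex minimization, see also [13]. Our lower bound adapts the classical nested construction [14] and the string-guessing argument of [15] to LMO queries. Earlier LMO lower bounds are in [16].

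## 2 Notation and Preliminaries

Norms are Euclidean unless marked, $B$ is the unit ball, and $\|g\|_\Sigma=\sqrt{g^\top\Sigma g}$. Logarithms are natural. All implicit constants are absolute.

### 2.1 Game-Theoretic Notions

Player $i\in[m]$ has a compact convex set $X_i\subset\mathbb R^n$, and $Z=\prod_iX_i$. At a profile $z$, player $i$ has loss vector $F_i(z)$, the gradient of its cost in its own strategy. We assume that $F=(F_1,\dots,F_m)$ is affine and that
$$\langle F(z)-F(z'),z-z'\rangle=0\qquad\text{for all }z,z'\in\operatorname{aff}Z.\tag{1}$$
Zero-sum polymatrix games satisfy (1). In such a game the total cost $\langle F(z),z\rangle$ vanishes on $Z$, hence on $\operatorname{aff}Z$, and (1) is its quadratic part.

The sum of the players' gains from deviating is
$$\operatorname{gap}(z)=\max_{z'\in Z}\langle F(z),z-z'\rangle=\max_{z'\in Z}\langle F(z'),z-z'\rangle .$$
This function is convex, and it is nonnegative on $Z$. An *$\varepsilon$-equilibrium* is a profile with gap at most $\varepsilon$.

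In a two-player zero-sum game we write $X,Y$ for the strategy sets and $\mathcal L(x,y)$ for the biaffine cost of Player 1. Then $F_1=\nabla_x\mathcal L$ depends only on $y$, and $F_2=-\nabla_y\mathcal L$ depends only on $x$. Put $\phi_1(x)=\max_Y\mathcal L(x,\cdot)$ and $\phi_2(y)=-\min_X\mathcal L(\cdot,y)$. The minimax theorem gives
$$\operatorname{gap}(x,y)=\big(\phi_1(x)-\min_X\phi_1\big)+\big(\phi_2(y)-\min_Y\phi_2\big).\tag{2}$$

### 2.2 Learning with Linear Minimization Oracles

In round $t$ the players choose a profile $z^{(t)}\in Z$, and player $i$ observes only $F_i(z^{(t)})$. As in [1], a player may submit any $g\in\mathbb R^n$ to its own oracle and receive $\mathrm{LMO}(g)\in\arg\min_{x\in X_i}\langle g,x\rangle$. The players know $n$.

Also as in [1], $F$ is 1-Lipschitz and $\|F_i\|\le1$ on $Z$. We take every diameter to be at most 1, so that $\operatorname{gap}\le m$. For a known diameter bound $D\ge1$, divide strategies by $D$ and costs by $D^2$. This replaces $\varepsilon$ by $\varepsilon/D^2$ in our bounds. Each player takes its first oracle answer as the origin, so $0\in X_i\subseteq B$.

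## 3 A Potential Inequality for Inscribed Ellipsoids

For $\Sigma\succ0$, let $E=(p,\Sigma)$ denote the ellipsoid $p+\Sigma^{1/2}B$, and let $\frac12E=p+\frac12\Sigma^{1/2}B$. A *potential* is a function
$$\Psi(E)=\alpha(p)+\tfrac12\operatorname{tr}\big(H(pp^\top+\Sigma)\big)-\tfrac12\log\det\Sigma,$$
where $\alpha$ is affine and $H\succeq0$. The next lemma gives two ways to raise the minimum of a potential by a constant. Its proof is in Appendix A.

**Lemma 1.** Let $E_0=(p_0,\Sigma_0)$ minimize a potential $\Psi$ among the ellipsoids in a closed convex set $K$, and let $E_1=(p_1,\Sigma_1)\subseteq K$.

- **Cut.** If $E_1$ lies in a closed halfspace whose interior misses a point of $\frac12E_0$, then $\Psi(E_1)\ge\Psi(E_0)+\frac1{100}$.
- **Tilt.** Let $g\ne0$, let $\pi$ minimize $\langle g,\cdot\rangle$ on $\frac12E_0$, and let $\gamma\in[0,1]$. Then
$$\Psi(E_1)+\frac{\gamma}{25\|g\|_{\Sigma_0}}\langle g,p_1-\pi\rangle\ge\Psi(E_0)+\frac\gamma{100}.$$

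## 4 Optimistic Learning with Amortized Projections

We describe one player and drop its index. Proofs are in Appendices B and C. Fix a horizon $T$ and put
$$R(T)=T+n\log(1+T^2/n),\qquad M=24R(T).$$

The player stores a set $V$ of oracle answers, initially $\{0\}$. It works with ellipsoids in the cone
$$K(V)=\{(w,s)\in\mathbb R^n\times\mathbb R:\langle v,w\rangle\le s\text{ for all }v\in V\}.$$
Let $S_t=x_1+\dots+x_t$ be the sum of the first $t$ outputs of Algorithm 1. For an ellipsoid with center $p=(\mu,s)$, define
$$P_t(E)=(t+1)s-\langle S_t,\mu\rangle+\frac1{24}\sum_{j\le n}\Sigma_{jj}-\frac1{2M}\log\det\Sigma .$$

**Algorithm 1 (Relaxed projection of a target $a_t$).** The vector $\mu_0$ is an arbitrary initial parameter.

1. Set $f(w,s)=\frac12\|w\|^2-\langle a_t,w\rangle+s$, $\ \Psi(E)=P_{t-1}(E)+\frac1{24}\|\mu-\mu_{t-1}\|^2$, and $\Lambda=0$.
2. While $\Lambda<1$:
   - Let $E=(p_E,\Sigma_E)$ minimize $\Psi$ in $K(V)$, and let $\pi=(w,\sigma)$ minimize $f$ on $\frac12E$. Call $v=\mathrm{LMO}(-w)$.
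   - If $\langle v,w\rangle>\sigma$, add $v$ to $V$.
   - Otherwise put $g=\nabla f(\pi)$ and $\lambda=\min\{1-\Lambda,\ 1/(25M\|g\|_{\Sigma_E})\}$. Add the function $\lambda\langle g,p-\pi\rangle$ to $\Psi$, add $\lambda$ to $\Lambda$, and record $(\lambda,\pi)$.
3. Let $E_t$ minimize $P_{t-1}(E)+f(p)$ in $K(V)$, and let $p_t=(\mu_t,s_t)$ be its center.
4. Return $x_t=a_t-\mu_t$ and $w_t=\sum\lambda w$, where the sum is over the pairs recorded for this target.

An exact projection $x_t$ of $a_t$ has $\langle a_t-x_t,x-x_t\rangle\le0$ for all $x\in X$. Algorithm 1 may return points outside $X$, but it satisfies a cumulative form of this inequality.

**Lemma 2.** For any targets, Algorithm 1 terminates and $S_t/(t+1)\in\operatorname{conv}V\subseteq X$. Let $N_t$ be the total number of calls for the first $t<T$ targets. Then, for every $x\in X$,
$$\sum_{k=1}^t\langle w_k,x-x_k\rangle\le\frac32+\sum_{k=1}^t\Big(\frac{\|\mu_k-\mu_{k-1}\|^2}{24}-\|w_k-\mu_k\|^2\Big)-\frac{N_t}{100M}.$$

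We place this routine inside optimistic gradient descent [17], correct its errors as in the hybrid extragradient method [18], and play running averages as in [5].

**Algorithm 2 (One run with horizon $T$).** Play $x_0=0$ and observe $\ell_0=\bar\ell_0$. Set $c_0=0$ and $\mu_0=-\ell_0/5$. For $t=1,\dots,T-1$:

1. Apply Algorithm 1 to $a_t=c_{t-1}-\ell_{t-1}/5$, obtaining $x_t$ and $w_t$.
2. Play $\bar x_t=S_t/(t+1)$ and observe $\bar\ell_t$.
3. Set $\ell_t=(t+1)\bar\ell_t-t\bar\ell_{t-1}$ and $c_t=c_{t-1}-\ell_t/5-w_t$.

The internal iterates obey an RVU inequality [19] with an extra negative term.

**Lemma 3.** For any losses, any $t<T$ and any $x\in X$,
$$\sum_{k=1}^t\langle\ell_k,x_k-x\rangle\le10+\frac25\sum_{k=1}^t\|\ell_k-\ell_{k-1}\|^2-\frac5{12}\sum_{k=1}^t\|x_k-x_{k-1}\|^2-\frac{N_t}{20M}.$$

Chaining runs of increasing length removes the horizon.

**Theorem 3.** For $m$-player games satisfying (1), there are deterministic uncoupled dynamics with each of the following guarantees.

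- **(a)** Each player makes at most one call per round, and $\operatorname{gap}(z^{(t)})=O(m/\sqrt t)$ for all $t$.
- **(b)** For all $t$, $\operatorname{gap}(z^{(t)})\le44m/t$, and the players together make $O(mR(t))$ calls in the first $t$ rounds.

### 4.1 Linear Last-Iterate Convergence

With two players, (2) splits the problem in two. A subgradient of $\phi_1$ at $u$ is the loss that Player 1 sees when Player 2 best responds to $u$. Each player can therefore run a cutting-plane method, provided that its query points can be expressed through feasible strategies.

**Lemma 4.** Let $0<\zeta\le1/(4\sqrt n)$, let $\Gamma=\sqrt{6n}/\zeta$, and let $\phi:\mathbb R^n\to\mathbb R$ be convex and 1-Lipschitz. A deterministic procedure finds $\hat x\in X$ with $\phi(\hat x)\le\min_X\phi+4\zeta$ in $O(Q(\zeta))$ steps. Each step makes one LMO call and requests at most one subgradient. Every request is at a point $\Gamma(v^+-v^-)$, where $v^+$ and $v^-$ are convex combinations of $0$ and earlier oracle answers.

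**Theorem 4.** For two-player zero-sum games, there are deterministic uncoupled dynamics with each of the following guarantees. Each holds for all $\varepsilon\in(0,1]$ simultaneously.

- **(a)** Each player makes at most one call per round. All rounds after the first $O(Q(\varepsilon))$ have gap at most $\varepsilon$.
- **(b)** All rounds after the first $O(\min\{1/\varepsilon,Q(\varepsilon)\})$ have gap at most $\varepsilon$. Up to that point, the players make $O(Q(\varepsilon))$ calls.

In both cases $\operatorname{gap}(z^{(t)})=O(t^{-1/2}e^{-ct/n})$ for an absolute constant $c>0$.

The linear rate in [1] is stated for the distance to the equilibrium set $Z^*$. It uses the metric subregularity condition
$$\sup_{z'\in Z\setminus\{z\}}\frac{\langle F(z),z-z'\rangle}{\|z-z'\|}\ge\nu\operatorname{dist}(z,Z^*)\qquad(z\in Z\setminus Z^*).\tag{3}$$
For our dynamics, $\nu$ appears only in the prefactor.

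**Corollary 1.** Under (3), both dynamics satisfy $\operatorname{dist}(z^{(t)},Z^*)^2=O(\nu^{-1}e^{-ct/n})$. With or without (3), each player's regret against the best sequence of strategies, over any horizon, is $O(\sqrt n)$ in case (a) and $O(\log 2n)$ in case (b).

The dynamics can also be protected against arbitrary opponents. With one more call per round, a player computes its own gain from deviating. If this ever exceeds the bound of Theorem 4, it switches permanently to Follow the Perturbed Leader [20]. The switch never happens in self-play, and the rounds up to it cost at most the regret bound of Corollary 1 plus one.

## 5 A Matching Lower Bound

**Theorem 5.** Let $n\ge2$ and $0<\varepsilon\le1/192$. Consider a randomized algorithm that is given $\mathcal L$, $X$, one point of $Y$, and an LMO for $Y$. Suppose that it outputs an $\varepsilon$-equilibrium with probability greater than $1/2$ in every normalized two-player zero-sum game on polytopes in $\mathbb R^n$. Then it makes $\Omega(Q(\varepsilon))$ calls in the worst case.

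The proof is in Appendix D. Such an algorithm can simulate any uncoupled dynamics. Hence the minimax gap after $t$ rounds with one call per round is $\Theta(t^{-1/2})e^{-\Theta(t/n)}$. The hard polytopes are specially constructed, and we claim no lower bound for any particular family, such as sequence-form polytopes.

## 6 Conclusions

In two-player zero-sum games, requiring uncoupled play and convergence of the last iterate costs only a constant factor in oracle calls. The optimal number of calls is $\Theta(Q(\varepsilon))$, and it is compatible with $O(1/\varepsilon)$ rounds. For more than two players, our count has an additional term of order $1/\varepsilon$. We do not improve the general-sum guarantees of [1].

## A Inscribed Ellipsoid Proofs

**Proof of Lemma 1.** An ellipsoid lies in $\{\langle a,\cdot\rangle\le b\}$ exactly when $\langle a,p\rangle+\|a\|_\Sigma\le b$. In the variables $(p,\Sigma^{1/2})$, these constraints and $\Psi$ are convex.

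Put $\Delta=\Psi(E_1)-\Psi(E_0)\ge0$ and $\xi=\|p_1-p_0\|_{\Sigma_0^{-1}}$. We first show that
$$\Delta<\tfrac1{100}\quad\Longrightarrow\quad\Sigma_1\succeq\tfrac9{16}\Sigma_0\ \text{ and }\ \xi<\tfrac14.\tag{4}$$

Write $\Sigma_0=CC^\top$ and $\Sigma_1=CD^2C^\top$ with $D=\operatorname{diag}(d_j)\succ0$. Let $G=CDC^\top$, $\bar p=(p_0+p_1)/2$ and $q=(p_1-p_0)/2$. Consider
$$E'=\big(\bar p,\ \tfrac14C(I+D)^2C^\top\big),\qquad E''=(\bar p,\ G+qq^\top).$$

Both ellipsoids lie in $K$. To see this, take a halfspace $\{\langle a,\cdot\rangle\le b\}\supseteq K$ and put $h=b-\langle a,\bar p\rangle$. Then
$$\|a\|_{\Sigma_0}\le h+\langle a,q\rangle,\qquad\|a\|_{\Sigma_1}\le h-\langle a,q\rangle.$$
Adding these inequalities gives $\frac12\|(I+D)C^\top a\|\le h$. Multiplying them and using $a^\top Ga\le\|a\|_{\Sigma_0}\|a\|_{\Sigma_1}$ gives $a^\top Ga+\langle a,q\rangle^2\le h^2$.

Since $2D\preceq I+D^2$, the matrix $pp^\top+\Sigma$ of either ellipsoid is at most the average of the corresponding matrices of $E_0$ and $E_1$. So in each case the first two terms of $\Psi$ are at most their average over $E_0$ and $E_1$. Comparing determinants, the inequalities $\Psi(E_0)\le\Psi(E')$ and $\Psi(E_0)\le\Psi(E'')$ yield
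$$\Delta\ge\sum_j\log\frac{(1+d_j)^2}{4d_j},\qquad\Delta\ge\log(1+q^\top G^{-1}q).$$

Suppose $\Delta<1/100$. Every summand is nonnegative and $\log(49/48)>1/100$, so $3/4<d_j<4/3$ for all $j$. Thus $\Sigma_1\succeq\frac9{16}\Sigma_0$ and $G\preceq\frac43\Sigma_0$. The second inequality now gives $\Delta\ge\log(1+3\xi^2/16)$. Since $\log(1+3/256)>1/100$, we get $\xi<1/4$. This proves (4).

*Cut.* If $\Delta<1/100$, then (4) gives, for every $a\ne0$,
$$\langle a,p_1\rangle+\|a\|_{\Sigma_1}>\langle a,p_0\rangle+\tfrac12\|a\|_{\Sigma_0}.$$
Every closed halfspace containing $E_1$ then contains $\frac12E_0$ in its interior.

*Tilt.* Since $\langle g,p_0-\pi\rangle=\frac12\|g\|_{\Sigma_0}$, the added term is at least $\frac\gamma{25}(\frac12-\xi)$. This suffices when $\xi\le1/4$. Otherwise, move from $E_0$ toward $E_1$ by the fraction $1/(4\xi)$ in the variables $(p,\Sigma^{1/2})$. By (4), the resulting ellipsoid has potential at least $\Psi(E_0)+1/100$. Convexity gives $\Delta\ge\xi/25$, and so $\Delta+\frac\gamma{25}(\frac12-\xi)\ge\gamma/50$. ∎

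## B Amortized Projection Proofs

**Proof of Lemma 2.** All minima in Algorithm 1 are attained. Indeed, $0\in V$ forces $s\ge\sqrt{\Sigma_{n+1,n+1}}$, the coefficient of $s$ is positive, and each objective is strongly convex in $\mu$. Hadamard's inequality then shows that the sublevel sets are bounded and stay away from singular $\Sigma$.

*Invariant and feasibility.* We claim that after step $t$, the ellipsoid $E_t$ minimizes $P_t$ in $K(V)$. Write $\Phi_t=P_t(E_t)$ and $R=R(T)$.

For $t=0$, define $E_0$ to have center $(\mu_0,1/M)$ and matrix $\operatorname{diag}(I/(2R),M^{-2})$. It minimizes $P_0$, by Hadamard's inequality and one-variable calculus.

For $t\ge1$, first-order optimality shows that $E_t$ minimizes $P_{t-1}(E)+\langle\nabla f(p_t),p\rangle$. This function is $P_t$, because $\nabla f(p_t)=(-x_t,1)$.

If $S_t\notin(t+1)\operatorname{conv}V$, there is $(w,s)\in K(V)$ with $\langle S_t,w\rangle>(t+1)s$. Translating $E_t$ by $(w,s)$ keeps it in the cone $K(V)$ and lowers $P_t$, a contradiction.

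*Termination.* The function $M\Psi$ is a potential, and $\min\Psi=\Phi_{t-1}$ at the start of step $t$. A pass that enlarges $V$ is a cut in the sense of Lemma 1. Every other pass is a tilt, with $\gamma=1$ unless it ends the loop. So every pass except the last raises $\min\Psi$ by at least $1/(100M)$, and the last does not lower it.

Let $(\lambda_j,\pi_j)$ be the recorded pairs, with $\pi_j=(w^j,\sigma_j)$. They passed the oracle test, so
$$\sigma_j\ge\max_{x\in X}\langle w^j,x\rangle\ge0.\tag{5}$$
Hence $f(\pi_j)\ge-\|a_t\|^2/2$. By convexity, $\langle\nabla f(\pi_j),p-\pi_j\rangle\le f(p)+\|a_t\|^2/2$. As $\Lambda\le1$, the value of $\Psi$ at a fixed ellipsoid in $K(X)\subseteq K(V)$ stays bounded above. The loop therefore terminates, after $n_t$ passes say.

*One step.* The last coordinate of $\nabla f$ is constant, so
$$\langle\nabla f(\pi_j),p_t-\pi_j\rangle=\langle\nabla f(p_t),p_t\rangle-\big(\sigma_j-\langle x_t,w^j\rangle\big)-\|\mu_t-w^j\|^2.$$
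Evaluate the final $\Psi$ at $E_t$ and use $\sum_j\lambda_j=1$:
$$\Phi_{t-1}+\frac{n_t-1}{100M}\le\Phi_t+\frac{\|\mu_t-\mu_{t-1}\|^2}{24}-\sum_j\lambda_j\big(\sigma_j-\langle x_t,w^j\rangle+\|\mu_t-w^j\|^2\big).$$
By (5) and Jensen's inequality, every $x\in X$ satisfies
$$\langle w_t,x-x_t\rangle\le\Phi_t-\Phi_{t-1}+\frac{\|\mu_t-\mu_{t-1}\|^2}{24}-\|w_t-\mu_t\|^2-\frac{n_t-1}{100M}.\tag{6}$$

*Total growth.* Let $\beta=\min\{1/T,(2R)^{-1/2}\}$. The ellipsoid with center $(0,\beta+1/M)$ and matrix $\operatorname{diag}(\beta^2I,M^{-2})$ lies in $K(X)$. Its trace term is at most that of $E_0$. Thus, for $t<T$,
$$\Phi_t-\Phi_0\le1+\frac TM+\frac n{2M}\log\max\Big\{1,\frac{T^2}{2R}\Big\}.$$
If $T^2\le n$, then $2R\ge T^2$ and the last term vanishes. Otherwise $2R\ge n$, and the last term is at most $R/(2M)=1/48$. Also $T/M\le1/24$. Hence $\Phi_t-\Phi_0+t/(100M)\le3/2$. Summing (6) completes the proof. ∎

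**Proof of Lemma 3.** Put $u_k=x_k-c_{k-1}$, $d_k=w_k-\mu_k$ and $e_k=(\ell_k-\ell_{k-1})/5$, with $u_0=d_0=e_0=0$. The updates give
$$x_k-c_k=d_k+e_k,\qquad\mu_k-\mu_{k-1}=u_{k-1}-u_k-e_{k-1},\qquad x_k-x_{k-1}=u_k-d_{k-1}-e_{k-1}.$$
Let $\mathsf U,\mathsf D,\mathsf E$ be the sums of $\|u_k\|^2,\|d_k\|^2,\|e_k\|^2$ over $k\le t$. Then
$$\sum_k\|\mu_k-\mu_{k-1}\|^2\le6\mathsf U+3\mathsf E,\qquad\sum_k\|x_k-x_{k-1}\|^2\le3(\mathsf U+\mathsf D+\mathsf E).$$

Since $\ell_k/5+w_k=c_{k-1}-c_k$, expanding squares gives
$$\langle\ell_k/5+w_k,x_k-x\rangle=\tfrac12\|c_{k-1}-x\|^2-\tfrac12\|c_k-x\|^2+\tfrac12\|d_k+e_k\|^2-\tfrac12\|u_k\|^2.$$
Sum over $k$, use $\frac12\|d+e\|^2\le\frac34\|d\|^2+\frac32\|e\|^2$, and apply Lemma 2:
$$\frac15\sum_k\langle\ell_k,x_k-x\rangle+\frac{N_t}{100M}\le2-\frac{\mathsf U+\mathsf D}4+\frac{13}8\mathsf E\le2+2\mathsf E-\frac1{12}\sum_k\|x_k-x_{k-1}\|^2.$$
Multiplying by 5 gives the claim. ∎

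**Proof of Theorem 3(b).** First let all players perform one run of Algorithm 2. Let $z_k\in\operatorname{aff}Z$ collect their internal iterates, and let $\bar z_t=\frac1{t+1}\sum_{k=0}^tz_k\in Z$. Since $F$ is affine, the vector $\ell_k$ of player $i$ equals $F_i(z_k)$. By (1),
$$\sum_{k=0}^t\langle F(z_k),z_k-z\rangle=(t+1)\langle F(z),\bar z_t-z\rangle\qquad(z\in Z).$$

The term $k=0$ is at most $m$. Bound the other terms by summing Lemma 3 over the players. The variation terms have a nonpositive total, since $F$ is 1-Lipschitz and $2/5<5/12$. Maximizing over $z$ gives
$$(t+1)\operatorname{gap}(\bar z_t)+\frac1{20M}\sum_iN_{i,t}\le11m.\tag{7}$$
Both terms on the left are nonnegative. Thus $\operatorname{gap}(\bar z_t)\le11m/(t+1)$, and the run makes $O(mR(T))$ calls.

To chain runs, set $T_0=0$ and $T_1=1$. For $r\ge2$, let $T_r$ be the least integer with $T_r\ge2T_{r-1}$ and $R(T_r)\ge2R(T_{r-1})$. Since $R(2T)\le4R(T)$, we have $R(T_r)\le8R(T_{r-1})$.

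Run $r$ starts afresh with horizon $T_r$. Let $z^{\rm old}$ be the final average of run $r-1$. In the $j$-th round of run $r$, the players replace $\bar z_{j-1}$ by
$$\frac{T_{r-1}z^{\rm old}+j\bar z_{j-1}}{T_{r-1}+j}.$$
Each player already knows its loss at $z^{\rm old}$, so it recovers its loss at $\bar z_{j-1}$ by linearity.

By (7) and convexity, the played profile has gap at most $22m/(T_{r-1}+j)$. The overall round number satisfies $t\le2T_{r-1}+j$, so this is at most $44m/t$. For $r\ge2$, the number of calls so far is
$$O\Big(m\sum_{r'\le r}R(T_{r'})\Big)=O(mR(T_{r-1}))=O(mR(t)).\qquad∎$$

**Proof of Theorem 3(a).** We use [21, Theorem 2]. For a 1-smooth convex function $h$ on a set of diameter at most 1, one of the first $J\ge2$ Frank–Wolfe iterates $y$ satisfies
$$\max_{x\in X}\langle\nabla h(y),y-x\rangle\le\frac{27}{4(J+2)}.$$

Apply this to $h(x)=\frac12\|x-a_k\|^2$ in place of Algorithm 1. With at most $8T$ calls, we obtain $x_k\in X$ such that $w_k=\mu_k=a_k-x_k$ satisfies $\langle w_k,x-x_k\rangle\le1/T$ for all $x\in X$. The inequality of Lemma 2 then holds without its $N_t$ term. The same is therefore true of Lemma 3 and (7).

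Chain runs as above with $T_r=2^{r-1}$. Spread each step of run $r$ over $8T_r$ rounds, repeating the previous play while the calls are made. By round $t$, $\Omega(\sqrt t)$ steps are complete, so the gap is $O(m/\sqrt t)$. ∎

## C Last-Iterate Results

**Proof of Lemma 4.** The procedure maintains a list $W$ of oracle answers, initially empty, and a convex set $K\subset\mathbb R^{2n}$, initially the ball $2B$. It uses the potential
$$\Psi(E)=\tfrac n2\big(\|p\|^2+\operatorname{tr}\Sigma\big)-\tfrac12\log\det\Sigma.$$

In each step, let $p=(u,w)$ be the center of a minimizer of $\Psi$ in $K$. Compute
$$G=\zeta^4I+\sum_{v\in W}vv^\top,\qquad h=G^{-1}u,\qquad\kappa^2=\langle h,u\rangle=\zeta^4\|h\|^2+\sum_{v\in W}\langle v,h\rangle^2.$$
Then proceed as follows.

1. If $\kappa\le1/\zeta$, request $g\in\partial\phi(\tilde u)$ at $\tilde u=\sum_{v\in W}\langle v,h\rangle v$, and call $x=\mathrm{LMO}(w)$. Put $\gamma=(g-w,u-x)$. Intersect $K$ with the *objective cut* $\{p':\langle\gamma,p'-p\rangle\le0\}$.
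2. If $\kappa>1/\zeta$, call $v=\mathrm{LMO}(-h)$. If $\langle h,v\rangle\le\kappa^2/2$, intersect $K$ with the *feasibility cut* $\{(u',w'):\langle h,u'-u\rangle\le0\}$. Otherwise append $v$ to $W$.

Stop if $\gamma=0$, or once the number of cuts exceeds $100n\big(2+\log\frac4{n\zeta^2}\big)$.

*Number of steps.* An appended vector has
$$v^\top G^{-1}v\ge\langle h,v\rangle^2/\kappa^2\ge\kappa^2/4\ge1/\zeta,$$
so it multiplies $\det G$ by at least $1/\zeta$. By the AM–GM inequality,
$$\zeta^{-|W|}\le\det(G/\zeta^4)\le\Big(1+\frac{|W|}{n\zeta^4}\Big)^n.$$
At $|W|=6n$ this would give $\zeta^{-2}\le7$, which is false. Hence $|W|<6n$. Since $n\zeta^2\le1/16$, there are $O(Q(\zeta))$ steps.

*Requests.* In case 1, $\sum_{v\in W}|\langle v,h\rangle|\le\sqrt{6n}\,\kappa\le\Gamma$. Separating positive and negative coefficients gives $\tilde u=\Gamma(v^+-v^-)$, as required. Moreover,
$$\|u-\tilde u\|=\zeta^4\|h\|\le\zeta^2\kappa\le\zeta,\qquad\|\gamma\|\le\sqrt2+2\le4.$$

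*Certificate.* Every feasibility cut retains all points with $u'\in X+\frac\zeta2B$, because
$$\langle h,u'\rangle\le\frac{\kappa^2}2+\frac\kappa{2\zeta}<\kappa^2=\langle h,u\rangle.$$
Let $\mathcal P$ be the set of $q$ with $\|q\|\le3/2$ such that $q+\frac\zeta2B$ satisfies all feasibility cuts. This set is compact, convex and known to the player. It contains $X\times B$.

Index the objective cuts by $j$. We claim that every $q\in\mathcal P$ has some $j$ with $\langle\gamma_j,p_j-q\rangle\le2\zeta$. This is immediate if some $\gamma_j=0$, so assume otherwise.

Always $\Psi\ge n+n\log n$, while a ball of radius $\zeta/2$ inside $2B$ has $\Psi\le3n+n\log(4/\zeta^2)$. By Lemma 1, each cut raises $\min\Psi$ by at least $1/100$. So the final $K$ contains no such ball. Therefore $q+\frac\zeta2B$ violates some objective cut, which gives $\langle\gamma_j,p_j-q\rangle\le\frac\zeta2\|\gamma_j\|\le2\zeta$.

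By the minimax theorem, the player can now find a probability vector $\lambda$ such that
$$\sum_j\lambda_j\langle\gamma_j,p_j-q\rangle\le2\zeta\qquad\text{for all }q\in\mathcal P.\tag{8}$$

*Output.* Return $\hat x=\sum_j\lambda_jx_j$. Let $x^*$ minimize $\phi$ on $X$, let $\hat g\in\partial\phi(\hat x)$, and take $q=(x^*,\hat g)\in\mathcal P$. Then
$$\begin{aligned}\langle\gamma_j,p_j-q\rangle&=\langle g_j,u_j-x^*\rangle+\langle w_j,x^*-x_j\rangle-\langle\hat g,u_j-x_j\rangle\\&\ge\phi(\tilde u_j)-\phi(x^*)-\langle\hat g,\tilde u_j-x_j\rangle-2\zeta\\&\ge\phi(\hat x)-\phi(x^*)+\langle\hat g,x_j-\hat x\rangle-2\zeta.\end{aligned}$$
The first inequality uses the subgradient inequality at $\tilde u_j$, the optimality of $x_j$, and $\|u_j-\tilde u_j\|\le\zeta$. The second uses the subgradient inequality at $\hat x$. Averaging and applying (8) gives $\phi(\hat x)-\phi(x^*)\le4\zeta$. ∎

**Proof of Theorem 4.** The functions $\phi_1$ and $\phi_2$ are convex and 1-Lipschitz on $\mathbb R^n$.

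*A stage with accuracy $\zeta$.* The players start from an anchor $(x^\circ,y^\circ)\in Z$ and play it once. Player 1 *shows* $v\in X$ by playing $(1-\zeta)x^\circ+\zeta v$. Player 2 can then compute $F_2(v)$ by linearity. The same holds with the roles exchanged. Both players can show points in the same round, since each loss depends only on the opponent's play.

Player $i$ runs Lemma 4 on $\phi_i$, using three rounds per step. To request a subgradient at $\tilde u=\Gamma(v^+-v^-)$, Player 1 shows $v^+$ and then $v^-$. Player 2 knows $F_2(0)$ from round 1 and computes
$$F_2(\tilde u)=F_2(0)+\Gamma\big(F_2(v^+)-F_2(v^-)\big).$$
In the third round it shows $y=\mathrm{LMO}(F_2(\tilde u))$. Player 1 obtains $F_1(y)\in\partial\phi_1(\tilde u)$.

Player 2's request is served in the same three rounds. A player without a request shows $0$ in the first two. Each player makes its own call in the first round and its replying call in the third.

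The length of the stage is fixed in advance at $O(Q(\zeta))$. By convexity, all its rounds have gap at most $\operatorname{gap}(x^\circ,y^\circ)+2\zeta$. By (2), the pair of outputs has gap at most $8\zeta$.

*Schedule.* Begin with $t_0$ rounds of the corresponding dynamics of Theorem 3, with the following parameters.

- In case (a), $t_0=16n$ and $\zeta_0=t_0^{-1/2}$.
- In case (b), $t_0=\lceil4n\log(3n)\rceil$ and $\zeta_0=1/t_0$.

In both cases $\zeta_0\le1/(4\sqrt n)$ and $t_0=\Theta(Q(\zeta_0))$. This opening phase makes $O(t_0)$ calls, and its last play has gap $O(\zeta_0)$.

Use that play as the first anchor. Then run stages $k=1,2,\dots$ with accuracies $\zeta_k=\sqrt n\,\zeta_{k-1}^2$, taking each pair of outputs as the next anchor. All rounds after $t_0$ have gap $O(\zeta_0)$, and all rounds after stage $k\ge1$ have gap at most $10\zeta_k$. The quantity $1/(n\zeta_k^2)\ge16$ is squared at each stage, so $Q(\zeta_k)=\Theta(2^kQ(\zeta_0))$.

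*The range $\varepsilon\le\zeta_0$.* Choose $k$ with $\zeta_k<\varepsilon\le\zeta_{k-1}$. Stage $k$ ends after $O(Q(\zeta_{k-1}))=O(Q(\varepsilon))$ rounds and calls in total. All later gaps are $O(\varepsilon)$.

*The range $\varepsilon>\zeta_0$.* In case (a), the gap is $O(\varepsilon)$ from round $\lceil\varepsilon^{-2}\rceil=O(Q(\varepsilon))$ on. In case (b), it is $O(\varepsilon)$ from round $\lceil1/\varepsilon\rceil$ on, and $O(1/\varepsilon+Q(\varepsilon))$ calls have been made by then.

For case (b), it remains to compare $1/\varepsilon$ with $Q(\varepsilon)$. With $y=1/(\varepsilon\sqrt n)$, we have $\varepsilon Q(\varepsilon)=\sqrt n\log(1+y^2)/y$. This function of $y$ first increases and then decreases, with its maximum at some $y<4$. It is $\Theta(1)$ both at $\varepsilon=1$ and at $\varepsilon=\zeta_0$, where $y\ge4$. Hence $1/\varepsilon=O(Q(\varepsilon))$ on $[\zeta_0,1]$, and $Q(\varepsilon)=O(1/\varepsilon)$ on $(0,\zeta_0]$.

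Since $Q(\varepsilon/C)\le C^2Q(\varepsilon)$ for $C\ge1$, we may replace the accuracy $O(\varepsilon)$ by $\varepsilon$. This proves (a) and (b).

Finally, solving $t=CQ(\varepsilon)$ gives $\varepsilon^{-2}=n(e^{t/(Cn)}-1)$. The inequality $e^x-1\ge xe^{x/2}$ yields $\varepsilon\le\sqrt{C/t}\,e^{-t/(4Cn)}$. If this solution exceeds 1, the stated rate follows from $\operatorname{gap}\le2$. ∎

**Proof of Corollary 1.** Given $z\in Z$, let $z^+\in Z$ solve the variational inequality
$$\langle F(z^+),z^+-z'\rangle\le\nu\langle z-z^+,z^+-z'\rangle\qquad\text{for all }z'\in Z.$$
A solution exists because $Z$ is compact and convex. By (3), $\operatorname{dist}(z^+,Z^*)\le\|z-z^+\|$. Taking $z'=z$ gives
$$\nu\|z-z^+\|^2\le\langle F(z^+),z-z^+\rangle\le\operatorname{gap}(z).$$
Thus $\operatorname{dist}(z,Z^*)^2\le4\operatorname{gap}(z)/\nu$.

Each player's regret is at most $\sum_t\operatorname{gap}(z^{(t)})$. In case (a), this is $O(\sum_tt^{-1/2}e^{-ct/n})=O(\sqrt n)$. In case (b), use the bound $O(1/t)$ for $t\le n^2$ and the bound $O(t^{-1/2}e^{-ct/n})$ afterwards. ∎

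## D Lower Bound Proof

**Proof of Theorem 5.** Set
$$k=\min\{n-1,\lfloor(192\varepsilon)^{-2}\rfloor\},\qquad L=\Big\lfloor\log_{16}\frac1{12\varepsilon\sqrt k}\Big\rfloor.$$
Then $k,L\ge1$. If $k<n-1$, then $k=\Omega(\varepsilon^{-2})$. If $k=n-1$, then $\log(1+1/(n\varepsilon^2))=O(L)$. In both cases $kL=\Omega(Q(\varepsilon))$. We show that $kL/2$ calls are necessary.

*The games.* Draw $\theta_1,\dots,\theta_L\in\{\pm1\}^k$ uniformly and independently. Put $r_j=4^{-j}$, $o_0=0$ and $o_j=o_{j-1}+r_j\theta_j$. Define
$$f_j(x)=r_j\big(\|x-o_j\|_\infty-r_j/2\big),\qquad f=\max_{0\le j\le L}f_j.$$
Since $\|o_L-o_j\|_\infty\le r_j/3$, we have $f(o_L)<0$. We also have
$$\|x-o_j\|_\infty\ge r_j\quad\Longrightarrow\quad f_j(x)\ge r_L^2/2\ \text{ and }\ f_j(x)\ge f_{j'}(x)\text{ for all }j'>j.\tag{9}$$
For the second conclusion, the hypothesis gives $f_{j+1}(x)\le\frac{r_j}4(\|x-o_j\|_\infty+r_j/8)\le f_j(x)$. It also gives $\|x-o_{j+1}\|_\infty\ge r_{j+1}$, so induction applies.

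Work in $\mathbb R^{k+1}\subseteq\mathbb R^n$. Let $\mathcal L$ be the inner product, and let
$$X=\tfrac1{2\sqrt k}\big([-1,1]^k\times\{1\}\big),$$
$$Y=\tfrac13\operatorname{conv}\big\{(\sigma r_je_i,\ -\sigma r_jo_{j,i}-r_j^2/2):0\le j\le L,\ i\in[k],\ \sigma=\pm1\big\}.$$
Call $j$ the *level* of a generator of $Y$. Both sets lie in $B$ and have diameter at most 1. The level-0 generators do not depend on $\theta$, and one of them is the given point of $Y$. So the game is normalized after a translation that does not depend on $\theta$. At the strategy $(x,1)/(2\sqrt k)$, the function $\phi_1$ equals $f(x)/(6\sqrt k)$.

*The oracle.* A query asks for a maximizer of $\langle(x,s),\cdot\rangle$ over $Y$. Up to the factor $1/3$, the best value at level $j$ is $r_j(\|x-so_j\|_\infty-sr_j/2)$. If $s\le0$, this is largest at level 0, because $\|o_j\|_\infty\le1/3$ and $r_j\le1/4$ for $j\ge1$. The oracle then returns a level-0 generator.

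If $s>0$, rescale to $s=1$ and *inspect* $x$ as follows. Go through the levels $j=1,\dots,L$. Within level $j$, go through the coordinates in decreasing order of $|x_i-o_{j-1,i}|$. Compare $\theta_{j,i}$ with the sign of $x_i-o_{j-1,i}$, treating zero as positive. Stop at the first mismatch.

At a mismatch $(j,i)$, we have $|x_i-o_{j,i}|=|x_i-o_{j-1,i}|+r_j$. This is at least $r_j$, and at least $|x_{i'}-o_{j,i'}|$ for every later coordinate $i'$. By (9), some maximizing generator belongs to level 0 or to an inspected pair. The same is trivially true if there is no mismatch. All these generators are determined by the inspected bits. The oracle returns the best of them. All ties are broken by a fixed order.

*Counting.* Fix the algorithm's randomness, suppose that it makes at most $N$ calls, and inspect its output $x$ as well. If the output is an $\varepsilon$-equilibrium, then (2) gives
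$$f(x)\le f(o_L)+6\sqrt k\,\varepsilon<r_L^2/2.$$
By (9), this last inspection finds no mismatch.

Success therefore requires that all $kL$ bits are inspected, with at most $N$ mismatches in total. When a bit is inspected for the first time, it is compared with a sign determined by previously inspected bits. It is thus a mismatch with conditional probability $1/2$.

The success probability is at most $\Pr[\operatorname{Bin}(kL,\frac12)\le N]$, which is at most $1/2$ when $N<kL/2$. By averaging, some fixed $\theta$ gives success probability at most $1/2$. ∎
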